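# Exact regularity from the definition of Čech cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun proved that if the top rational Čech cohomology of a tiling space has dimension $k$, then the counts of $k$ patches determine the count of every patch, up to a boundary term. We give a short proof that uses only the definition of Čech cohomology. Each patch defines a cover by $d+2$ open sets, and the sign of a permutation is a cocycle on this cover. Evaluating that cocycle on one small cube gives the theorem. The same identity yields a one-paragraph proof of Sadun's theorem on frequencies in one-dimensional substitutions.

## 1. The theorem and what is new

Let $\Omega$ be a compact, translation-invariant space of tilings of $\mathbb R^d$ with finite local complexity. In each patch $P$, mark an interior point of one tile. Let $N_P(T,B)$ be the number of translates of $P$ in the tiling $T$ whose mark lies in $B\subset\mathbb R^d$.

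As in Sadun's proof, a *region* of $T$ is a finite union of its tiles. For a region $R$, the number $N_P(T,R)$ is the value of his indicator cochain on $R$. We write $|\partial R|$ for the $(d-1)$-dimensional Hausdorff measure of the boundary.

**Theorem 1** (Sadun [S11, Theorem 1]). *Suppose that $\check H^d(\Omega;\mathbb Q)\cong\mathbb Q^k$. Then there are patches $P_1,\dots,P_k$ with the following property. For every patch $P$ there are rational numbers $c_1,\dots,c_k$ and constants $C,r$ such that, for every region $R$ of every $T\in\Omega$,*

$$N_P(T,R)=\sum_{j=1}^k c_jN_{P_j}(T,R)+e(P,R),\qquad |e(P,R)|\le C\,|\partial R|.$$

*The error $e(P,R)$ is determined by the tiles within distance $r$ of $\partial R$, and by which of them belong to $R$.*

### Earlier proofs

Barge, Bruin, Jones and Sadun [BBJS] introduced exact regularity for homological Pisot substitutions. Sadun's proof of Theorem 1 takes one paragraph, given that Čech cohomology is isomorphic to pattern-equivariant cohomology. That isomorphism carries the work. It is due to Kellendonk and Putnam [KP] for differential forms, and to Sadun [S07] for cochains.

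The simplest proof of the isomorphism that I know is in [S07]; see also [S15, W]. It has these steps:

1. Replace the tiles by polytopes meeting face to face.
2. Glue $n$-times collared tiles into the Anderson–Putnam–Gähler complexes $\Gamma_n$.
3. Prove that $\Omega$ is the inverse limit of the $\Gamma_n$.
4. Apply the continuity theorem for Čech cohomology.
5. Apply the comparison theorem between Čech and cellular cohomology.
6. Identify pattern-equivariant cochains with pullbacks from the $\Gamma_n$.

Later work relating top cohomology to boundary terms, such as [KS], also relies on this isomorphism.

### What is new

The proof below uses none of these six steps, and no theorem about tiling cohomology replaces them. Theorem 1 does not need an isomorphism. It needs only a class for each patch, such that linear relations between classes give relations between counts. We write down such classes and check this directly. The proof does not use minimality or polytopal tiles.

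Sections 2 and 3 contain the whole proof. Section 4 recovers Sadun's face-by-face formula for the error, and his Theorem 2. Section 5 gives a shorter proof of his Theorem 4. His Theorem 3, a separate Perron–Frobenius estimate of convergence rates, is not treated.

The plan of choosing a spanning set of patch classes and moving a coboundary to $\partial R$ comes from [BBJS, S11]. The colouring and the paths through the cube are classical devices from Kuhn's cubical form of Sperner's lemma [Ku].

## 2. Definitions

We use the maximum norm on $\mathbb R^d$, with standard basis $\mathbf e_1,\dots,\mathbf e_d$.

**Local functions.** A function on $\Omega$ is *local* if its value at $T$ depends only on the tiles of $T$ within some fixed distance of the origin. Two tilings are close if they agree on a large ball after a small translation. Thus the *cylinders*

$$\{T: P+x\subset T\text{ for some }x\in O\},$$

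with $P$ a patch and $O$ bounded and open, form a base for the topology. Membership in a cylinder is local.

**Markings.** A *marking* with scale $\rho>0$ assigns to each $T$ a set $\Lambda(T)\subset\mathbb R^d$ of *marks*, subject to three conditions:

- $\Lambda(T-x)=\Lambda(T)-x$;
- the condition $0\in\Lambda(T)$ is local;
- distinct marks are at least $6\rho$ apart.

Write $N_\Lambda(T,B)$ for the number of marks in $B$. Nearby tilings have the same marks on a large ball, up to a small translation. So having a mark in a given open set is an open condition on $T$, and so is having no mark in a given compact set.

The marks of the copies of a patch form a marking for small $\rho$, because tiles have disjoint interiors. Fix such a scale for each patch.

**Čech cohomology** [ES, Chapter IX]. An $n$-cochain on a finite indexed open cover $(U_a)$ is a rational-valued function on the tuples $(a_0,\dots,a_n)$ with $U_{a_0}\cap\dots\cap U_{a_n}\ne\emptyset$. The coboundary is

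$$\delta b(a_0,\dots,a_{n+1})=\sum_i(-1)^i\,b(a_0,\dots,\widehat{a_i},\dots,a_{n+1}).$$

Cochains pull back to refinements, and the induced map on cohomology does not depend on the choice of refinement map. The direct limit is $\check H^n(\Omega;\mathbb Q)$.

## 3. Proof of Theorem 1

### Step 1. A class for each marking

Let $\Lambda$ be a marking with scale $\rho$. A tiling has at most one mark $y$ with $|y|<3\rho$. For $a=0,\dots,d$, let $U_a$ be the set of tilings for which this mark exists and satisfies

$$y_1,\dots,y_a<\rho,\qquad y_{a+1}>-\rho.$$

The last condition is omitted when $a=d$. Let $U_*$ be the set of tilings with no mark in $[-\rho,\rho]^d$. These $d+2$ sets are open.

Give each tiling a *colour* $\kappa(T)\in\{0,\dots,d,*\}$. If $T$ has a mark $y$ with $|y|<2\rho$, its colour is the number of leading negative coordinates of $y$. Otherwise its colour is $*$. The function $\kappa$ is local and Borel, and the definitions give

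$$T+x\in U_{\kappa(T)}\qquad\text{whenever }|x|<\rho. \tag{1}$$

In particular, the sets cover $\Omega$. They have no common point: a tiling in $U_0\cap\dots\cap U_d$ has a mark with $-\rho<y_i<\rho$ for every $i$, so it is not in $U_*$.

Define

$$z(a_0,\dots,a_d)=\begin{cases}\operatorname{sgn}(a_0,\dots,a_d)&\text{if this is a permutation of }(0,\dots,d),\\ 0&\text{otherwise.}\end{cases}$$

Since $z$ is alternating, so is $\delta z$. Every $(d+2)$-tuple on which $\delta z$ is defined has a repeated entry, because the $d+2$ sets have no common point. Hence $\delta z=0$. Let $[\Lambda]\in\check H^d(\Omega;\mathbb Q)$ be the class of $z$. For the marking of a patch $P$ we write $[P]$.

### Step 2. The cocycle counts marks

Let $0<h<\rho$. Each permutation $\pi$ of $\{1,\dots,d\}$ gives a path along the edges of the cube $[0,h]^d$, with vertices

$$x_n^\pi=h(\mathbf e_{\pi(1)}+\dots+\mathbf e_{\pi(n)}),\qquad n=0,\dots,d.$$

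For a function $F$ on $\Omega$, write $F^\pi(T)=\big(F(T-x_0^\pi),\dots,F(T-x_d^\pi)\big)$. We claim that

$$N_\Lambda\big(T,[0,h)^d\big)=\sum_\pi\operatorname{sgn}(\pi)\,z\big(\kappa^\pi(T)\big). \tag{2}$$

Suppose that $z(\kappa^\pi(T))\neq0$. No colour on the path is $*$, so all the colours come from the unique mark $y$ of $T$ with $|y|<3\rho$. The coordinates of $y-x_n^\pi$ do not increase with $n$, so the colours do not decrease. They are therefore $0,1,\dots,d$, in that order. Thus the $n$th step changes the $n$th coordinate from nonnegative to negative. This forces $\pi=\mathrm{id}$ and $y\in[0,h)^d$.

Conversely, a mark in $[0,h)^d$ gives the identity path the colours $0,1,\dots,d$. There is at most one such mark, so (2) follows.

### Step 3. A relation between classes is a relation between counts

**Proposition 2.** *Suppose that $\sum_{j=1}^m c_j[\Lambda_j]=0$, with $c_j\in\mathbb Q$. For every sufficiently small $h>0$ there are bounded local Borel functions $g_1,\dots,g_d$ on $\Omega$ such that, for all $T$,*

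$$\sum_jc_jN_{\Lambda_j}\big(T,[0,h)^d\big)=\sum_{i=1}^d\big(g_i(T-h\mathbf e_i)-g_i(T)\big). \tag{3}$$

*Proof.* Let $(U_a^j)$ and $\kappa_j$ be the cover and colouring of $\Lambda_j$. By the definition of a direct limit, the relation holds in the cohomology of some finite common refinement $\mathcal V$. It therefore holds on the cover by the sets

$$W_{(a_1,\dots,a_m,V)}=U^1_{a_1}\cap\dots\cap U^m_{a_m}\cap V,\qquad V\in\mathcal V.$$

Here we may use the coordinate projections $\mathrm{pr}_j$ as refinement maps. So there is a $(d-1)$-cochain $b$ on this cover with

$$\sum_j c_j\,\mathrm{pr}_j^*z=\delta b. \tag{4}$$

Every tiling has a cylinder neighbourhood whose small translates all lie in one member of $\mathcal V$. Cover $\Omega$ by finitely many such cylinders. Let $V(T)\in\mathcal V$ be the member assigned to the first cylinder containing $T$, and put

$$\ell(T)=\big(\kappa_1(T),\dots,\kappa_m(T),V(T)\big).$$

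This function is local and Borel, and takes finitely many values. By (1) and the choice of $V(T)$, for small $h$ we have $T+x\in W_{\ell(T)}$ for all $T$ and all $|x|\le h$.

It follows that the $d+1$ sets indexed by $\ell^\pi(T)$ all contain $T$. We may therefore evaluate (4) on $\ell^\pi(T)$. By (2), the left side of (3) equals

$$\sum_\pi\operatorname{sgn}(\pi)\,\delta b\big(\ell^\pi(T)\big).$$

Expand $\delta b$. There are three kinds of terms.

- A term omitting $x_n^\pi$, with $0<n<d$, cancels against the term for the path with steps $n$ and $n+1$ exchanged.

- The terms omitting the last vertex sum to $-\sum_i g_i(T)$, where we define
$$g_i(T)=(-1)^{d-1}\sum_{\pi(d)=i}\operatorname{sgn}(\pi)\,b\big(\ell(T-x_0^\pi),\dots,\ell(T-x^\pi_{d-1})\big).$$

- The terms omitting the first vertex, with $\pi(1)=i$, sum to $g_i(T-h\mathbf e_i)$. Indeed, the remaining path starts at $h\mathbf e_i$, and moving $i$ from the front of $\pi$ to the end multiplies the sign by $(-1)^{d-1}$.

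This proves (3). The functions $g_i$ are local, Borel and finite-valued because $\ell$ is. ∎

### Step 4. Integrate over the region

The classes $[P]$ span a space of dimension at most $k$. Choose patches $P_1,\dots,P_k$ whose classes span it. Given $P$, write $[P]=\sum_j c_j[P_j]$. Apply Proposition 2 to $[P]-\sum_jc_j[P_j]=0$, with $h$ smaller than the distance from each of the $k+1$ marks to the boundary of its tile.

Replace $T$ by $T-x$ in (3), and integrate over $x\in R$. A mark $y$ is counted exactly when $x\in y-[0,h)^d$. This cube lies in the interior of the tile containing $y$. So $y$ contributes $h^d$ if it lies in $R$, and $0$ otherwise. Changing variables on the right side, we obtain

$$N_P(T,R)-\sum_jc_jN_{P_j}(T,R)=h^{-d}\sum_{i=1}^d\int\big(\mathbf 1_{R+h\mathbf e_i}-\mathbf 1_R\big)(x)\,g_i(T-x)\,dx. \tag{5}$$

The right side is $e(P,R)$. If exactly one of $x$ and $x-h\mathbf e_i$ lies in $R$, the segment between them meets $\partial R$. Hence the $i$th integrand vanishes outside $\partial R+[0,h]\mathbf e_i$. Since $g_i$ is local, the error depends only on $T$ and $R$ within a fixed distance of $\partial R$.

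Finally, $\partial R+[0,h]\mathbf e_i$ has volume $O(h|\partial R|)$, because a piece of $\partial R$ of diameter $s\le h$ sweeps out volume at most $2hs^{d-1}$. Since the $g_i$ are bounded, $|e(P,R)|\le C|\partial R|$. This proves Theorem 1. ∎

## 4. Two complements

**The error as a sum over faces.** For polytopes meeting face to face, Sadun notes that $e(P,R)=\alpha(\partial R)$ for a rational pattern-equivariant $(d-1)$-cochain $\alpha$. This also follows from (5). Define a vector field $G$ by

$$G_i(x)=h^{-d}\int_0^hg_i(T-x-s\mathbf e_i)\,ds.$$

On each line parallel to $\mathbf e_i$, the function $G_i$ is absolutely continuous. Its derivative is $h^{-d}\big(g_i(T-x-h\mathbf e_i)-g_i(T-x)\big)$ almost everywhere. Integrating along these lines shows that $e(P,R)$ is the outward flux of $G$ through $\partial R$.

The flux through an oriented face depends only on the pattern near that face. By finite local complexity, it takes finitely many values. On the rational span of these values and $1$, choose a $\mathbb Q$-linear map to $\mathbb Q$ that fixes $1$, and apply it to the fluxes. This gives the required $\alpha$, since the map fixes the rational number $e(P,R)$.

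**Arbitrary sets.** Let $R$ be any bounded Borel set, and take $h\le 1/2$. The integration in Step 4 still counts correctly every mark at distance more than $h$ from $\partial R$. Thus (5) holds after a bounded correction for each remaining mark. For each marking, the cubes of radius $h$ about those marks are disjoint and lie in $\partial R+[-1,1]^d$. The error is therefore still determined near $\partial R$, and

$$|e(P,R)|\le C\operatorname{vol}\big(\partial R+[-1,1]^d\big).$$

In particular, for a ball $B$ of volume $v\ge1$,

$$\frac{N_P(T,B)}{v}=\sum_jc_j\frac{N_{P_j}(T,B)}{v}+O(v^{-1/d}).$$

So uniform frequencies for $P_1,\dots,P_k$ give uniform frequencies for all patches, at the rate stated in [S11, Theorem 2]. Under finite local complexity, the existence of uniform frequencies for all patches is equivalent to unique ergodicity [LMS].

## 5. Frequencies in one-dimensional substitutions

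Let $\Omega$ come from a primitive one-dimensional substitution with stretching factor $\lambda>1$. The substitution is a continuous map $\phi:\Omega\to\Omega$ with $\phi(T-x)=\phi(T)-\lambda x$. Let $A$ be the induced map on $\check H^1(\Omega;\mathbb Q)$.

Let $L>0$ be a *return length*, meaning that some tiling contains both a tile $t$ and its translate $t+L$. We use the standard fact that each patch has a uniform frequency $f(P)$ [Q]. That is, $N_P(T,[0,y))/y\to f(P)$ as $y\to\infty$, uniformly in $T$.

**Theorem 3.** *If $p\in\mathbb Z[x]$ satisfies $p(A)=0$ and $p(\lambda)=0$, then for every patch $P$,*

$$L\,p'(\lambda)\,f(P)\in\mathbb Z[\lambda,\lambda^{-1}].$$

*Proof.* Write $p(x)=\sum_m p_mx^m$, and let $\Lambda$ be the marking of $P$, with scale $\rho$. Then $\Lambda_m(T)=\lambda^{-m}\Lambda(\phi^mT)$ is a marking with scale $\lambda^{-m}\rho$. Its cover is the preimage under $\phi^m$ of the cover of $\Lambda$. Hence $[\Lambda_m]=A^m[P]$, and $\sum_m p_m[\Lambda_m]=0$.

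When $d=1$, the function in (3) is $g=b\circ\ell$, which does not depend on $h$. Divide $[0,y)$ into short equal intervals and sum (3) over them. This gives

$$\sum_mp_m\,N_P\big(\phi^mT,[0,\lambda^my)\big)=g(T-y)-g(T). \tag{6}$$

Choose $T$ so that $T$ and $T-L$ share a tile with the origin in its interior, and put $a_n=N_P(\phi^nT,[0,\lambda^nL))$. The tilings $\phi^nT$ and $\phi^nT-\lambda^nL$ agree on balls about the origin whose radii tend to infinity. Since $g$ is local, (6) gives

$$\sum_mp_ma_{n+m}=0\qquad\text{for all large }n.$$

Write $p(x)=(x-\lambda)\sum_m s_mx^m$, with $s_m\in\mathbb Z[\lambda]$, and put $w_n=\sum_ms_ma_{n+m}\in\mathbb Z[\lambda]$. The recurrence says that $w_{n+1}=\lambda w_n$ for large $n$. So $w_n/\lambda^n$ is eventually a constant element of $\mathbb Z[\lambda,\lambda^{-1}]$. Since $a_n/\lambda^n\to Lf(P)$, that constant is

$$Lf(P)\sum_m s_m\lambda^m=L\,p'(\lambda)f(P).\qquad∎$$

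In the setting of [S11, Theorem 4], $p\in\mathbb Z[x]$ is the minimal polynomial of $A$. It factors as $p=qr$, where $q$ is the minimal polynomial of $\lambda$, with constant term $q_0$. The reduced resultant is a nonzero integer of the form $D=Qq+Sr$, with $Q,S\in\mathbb Z[x]$.

Then $S(\lambda)p'(\lambda)=Dq'(\lambda)$, and $q_0/\lambda\in\mathbb Z[\lambda]$. Multiplying the conclusion of Theorem 3 by $S(\lambda)$ and a power of $q_0$ gives Sadun's formula

$$f(P)=\frac{u_P(\lambda)}{L\,D\,q'(\lambda)\,q_0^{\,n}},\qquad u_P\in\mathbb Z[x].$$

This avoids the original proof's passage to a proper substitution, its splitting of the cohomology, and its eigenvector computation.
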